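\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\cosg}{cosg}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Br}{Br}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
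\newcommand{\cF}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\Ch}{\widehat{\mathrm{cosg}}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ten}{\otimes}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title[Higgs categories as fibre products]{Higgs categories as fibre products\\
over cosingularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller--Liu proved Christ's conjecture that the Higgs category for triples of flags
is equivalent to the cosingularity category of its relative Ginzburg algebra. Christ
extended this to marked surfaces without punctures. We prove a form of the theorem
which holds for every ice quiver with potential, Jacobi-finite or not, and also in
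higher Calabi--Yau dimensions. The Higgs category is an explicit extension closed
subcategory of the triangulated category of cosingular objects endowed with a lattice
over the preprojective algebra of the frozen subquiver. When the Ginzburg algebra is
perfect over this algebra on both sides, the Higgs category is itself a fibre product,
and we deduce a trichotomy in the style of Orlov whose middle case contains
Keller--Liu's theorem. In the $\Hom$-finite setting, we show that the ambient
triangulated category is Calabi--Yau and use it to construct braid group actions on
relative cluster categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The additive categorification of Fomin--Zelevinsky's cluster algebras \cite{FZ} has
used two kinds of models. Without frozen variables, one has Amiot's cluster category
\cite{Amiot}, which is the {\em cosingularity category}
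\[
\cosg(A)=\per(A)/\pvd(A)
\]
of a Ginzburg dg algebra $A$. For cluster algebras coming from Lie theory,
Geiss--Leclerc--Schr\"oer \cite{GLS} and Jensen--King--Su \cite{JKS} use categories of
modules over preprojective algebras. Yilin Wu \cite{Wu} and Keller--Wu \cite{KW} found
a construction which covers both. It starts from an ice quiver with potential
$(Q,F,W)$ and the associated morphism
\[
f: B=\Pi_2(F) \longrightarrow A=\Gamma(Q,F,W)
\]
from the derived preprojective algebra of the frozen subquiver to the relative
Ginzburg algebra. Put $e=f(1)$. The {\em relative cluster category} $\cc$ is the
quotient of $\per(A)$ by the thick subcategory generated by the unfrozen simple
modules. The {\em Higgs category} $\ch\subseteq\cc$ consists of the objects without
positive extensions to or from $eA$.

Dividing also by the frozen simple modules yields a functor
\[
\Phi: \ch\longrightarrow \cosg(A).
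\]
Christ showed in \cite{ChristI} that $\Phi$ is an equivalence for triangulated marked
surfaces without punctures. He conjectured the same for the algebra associated with
the variety of triples of flags of any simply laced Dynkin type. This conjecture is
the main theorem of Keller--Liu \cite[Theorem~5.4.6]{KL}. By gluing, Christ
\cite{ChristII} then obtained the equivalence for all marked surfaces with boundary
and without punctures, in all simply laced types. For other ice quivers, the functor
$\Phi$ may lose everything: in Geiss--Leclerc--Schr\"oer's examples, its target is zero.

In this paper, we determine what $\Phi$ forgets, for an arbitrary ice quiver with
potential. An object $X$ of $\cosg(A)$ has a boundary value $Xe$, which is a dg
$B$-module defined only up to finite-dimensional modules. Call a choice of an actual
dg module representing it a {\em lattice}. The objects of $\cosg(A)$ endowed with a
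lattice form a triangulated category $\ct$, cf.~section~\ref{ss: T}, and $\Phi$ lifts
to a functor $\Psi:\cc\to\ct$. Our main result, Theorem~\ref{thm: main}, states that
$\Psi$ identifies $\ch$ with an explicitly described extension closed subcategory of
$\ct$. It requires no hypothesis on $(Q,F,W)$. It also holds for relative
$(d+1)$-Calabi--Yau morphisms for any $d\geq 2$, the above case being $d=2$. The
identification preserves $\Ext^n$ for all $n<d$, and hence the extriangulated
structure. This range is optimal.

Suppose that $A$ is perfect over $B$ on both sides, as is the case for triples of
flags and whenever $A$ is proper. Then the image of $\ch$ is cut out by a condition on
the lattice alone. Namely, let $C$ be the cone of $B\to eAe$ and put
\[
\cw=\{M\in\per(B) \mid \Ext^n_B(B,M)=0=\Ext^n_B(M,C) \text{ for all } n>0\}.
\]
In Theorem~\ref{thm: fibre product}, we prove the formula
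\[
\ch \;\iso\; \cosg(A)\times_{\cosg(B)}\cw .
\]
Its two factors are the two kinds of models recalled above. For $B=0$, only the first
is present, and for proper $A$, only the second. For $d=2$ and Dynkin $F$, the formula
shows that $\Phi$ always has a fully faithful right adjoint. For triples of flags, we
have $\cw=\add(B)$, which is equivalent to $\cosg(B)$, and we recover Keller--Liu's
theorem without using Gorenstein projective dg modules,
cf.~Corollary~\ref{cor: Orlov} and Example~\ref{ex: triangle}. The formula can fail
without the perfectness hypothesis (Example~\ref{ex: arrows}), although
Theorem~\ref{thm: main} still applies.

In section~\ref{s: CY}, we give two applications in the $\Hom$-finite setting of
\cite{KL}:
\begin{itemize}
\item[1)] the category $\ct$ is $\Hom$-finite and $d$-Calabi--Yau, so that each such
Higgs category is an extension closed subcategory of a triangulated $d$-Calabi--Yau
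category, cf.~Theorem~\ref{thm: CY};
\item[2)] if $F$ is Dynkin and $A$ is perfect over $B$ on both sides, the bimodule $C$
determines a braid twisted by a diagram automorphism, and its centralizer in the braid
group of $F$ acts on $\cc$, cf.~Theorem~\ref{thm: braid}. For triples of flags, this
centralizer is Goncharov--Shen's group $B_\Delta^*$ \cite{GS}, for which an action was
constructed in \cite[section~8.2]{KL}.
\end{itemize}

Our methods have several sources. Proposition~\ref{prop: duality} is a relative
version of the duality behind Amiot's fundamental domain \cite{Amiot}, cf.~also
Iyama--Yang \cite{IY2}. The analogy with Orlov's theorem \cite{Orlov} was pointed out
in \cite{KL}. Dividing a category of pro-objects by the constant ones is modelled on
Efimov's formal punctured neighbourhood of infinity \cite{Efimov}. For triples of flags
and for surfaces, Christ \cite{ChristI, ChristII} already describes the exact
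structure of $\ch$ by restricting to the boundary. Evaluating silting objects in
$\cd(\Pi_2)$ is also part of Casals--Christ's approach to braid varieties \cite{CC}.

\section{Preliminaries}

\subsection{Notations and terminology}
We fix a field $k$ and write $D$ for the $k$-dual. Modules are right modules and
tensor products are derived. For a dg algebra $A$, we write $\cd(A)$ for the derived
category, $\per(A)$ for the subcategory of perfect objects and $\pvd(A)$ for that of
the objects whose homology has finite total dimension. A complex is {\em connective}
if its homology vanishes in positive degrees. We replace connective dg algebras by
their truncations, so that they vanish in positive degrees. We put
$\Ext^n(X,Y)=\Hom(X,\Si^nY)$ for all $n\in\mathbb Z$.

All our triangulated categories and functors come with dg enhancements, whose morphism
complexes we denote by $\RHom$. Commutative diagrams, quotients and fibre products are
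understood in the $\infty$-category of dg categories up to quasi-equivalence. We do
not complete quotients under direct summands. Since $\lim^1$ vanishes on towers of
finite-dimensional spaces, homology commutes with the homotopy limit of a tower of
complexes with finite-dimensional homologies. We use this without further mention.

\begin{lemma} \label{lemma: quotient}
Let $\cn$ be a thick subcategory of a triangulated category $\cu$. Let
$\cdots\to X^2\to X^1\to X$ be morphisms with cones in $\cn$ such that
$\colim\Hom(X^i,N)=0$ for all $N\in\cn$. Then for each $Y\in\cu$, we have
\[
\colim_i \Hom_\cu(X^i,Y)\iso\Hom_{\cu/\cn}(X,Y).
\]
\end{lemma}

\begin{proof} The left hand side is a homological functor of $Y$ vanishing on $\cn$. So
it does not change if we take its colimit over the morphisms $Y\to Y'$ with cone in
$\cn$. Exchanging the two colimits gives $\colim\Hom_{\cu/\cn}(X^i,Y)$, which is the
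right hand side.
\end{proof}

\subsection{Complete dg algebras} \label{ss: complete}
We call a connective dg algebra $A$ {\em complete} if $\pvd(A)\subseteq\per(A)$,
$\pvd(A^{op})\subseteq\per(A^{op})$ and there is a decreasing sequence of dg ideals
$I_i$ such that
\begin{itemize}
\item[a)] the quotients $A/I_i$ lie in $\pvd(A)$ and $A\iso\holim A/I_i$;
\item[b)] $\colim\Hom_{\cd(A)}(I_i,L)=0$ for each $L\in\pvd(A)$.
\end{itemize}
For $X\in\per(A)$, we then put $X^i=X\ten_A I_i$ and $X_i=X\ten_A A/I_i$. We get a tower
of triangles $X^i\to X\to X_i\to\Si X^i$ in $\per(A)$ with $X_i\in\pvd(A)$. By
d\'evissage from the case $X=A$, we have
\begin{equation} \label{eq: complete}
X\iso\holim X_i \quad\text{and}\quad \hocolim\RHom_A(X_i,L)\iso\RHom_A(X,L)
\end{equation}
for $L\in\pvd(A)$. The second formula shows that the pro-object $(X_i)$ does not depend
on the choice of the ideals.

\begin{lemma} \label{lemma: complete} The following dg algebras are complete:
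\begin{itemize}
\item[a)] smooth connective dg algebras with finite-dimensional $H^0$;
\item[b)] completed path algebras of finite graded quivers concentrated in degrees
$\leq 0$, with a continuous differential which vanishes on the vertices and preserves
the arrow ideal $\mathfrak m$.
\end{itemize}
\end{lemma}

\begin{proof} Both classes are stable under passage to the opposite algebra.

a) We have $\pvd(A)\subseteq\per(A)$ by \cite[Lemma~4.1]{Keller08}, and all $H^n(A)$ are
finite-dimensional by \cite[Prop.~2.5]{KalckYang}. We take $I_i=\tau_{\leq -i}A$.

b) We take $I_i=\mathfrak m^i$. As a graded module, it is the direct sum of the $pA$,
where $p$ runs through the paths of length $i$. If we filter by the degree of $p$, we
see that $\mathfrak m^i$ is cofibrant and perfect. In particular $A/\mathfrak m$ is
perfect. The degree $0$ part of $\mathfrak m$ is the radical of $A^0$, so
$A/\mathfrak m$ generates $\pvd(A)$ as a thick subcategory. Condition b) holds because
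each graded $A$-linear map $\mathfrak m^i\to A/\mathfrak m$ vanishes on
$\mathfrak m^{i+1}$.
\end{proof}

\subsection{Torsion modules}
Let $A$ be complete and $e\in A^0$ an idempotent. Let $\pvd_e(A)\subseteq\pvd(A)$ be
formed by the $L$ with acyclic $Le$. We call $U\in\cd(A)$ {\em torsion} if
$H^n(U)=0$ for $n\ll0$ and each $H^n(U)$ is a union of finite-dimensional
$H^0(A)$-submodules. Truncations of torsion objects are torsion.

\begin{lemma} \label{lemma: torsion} Let $U$ be torsion.
\begin{itemize}
\item[a)] Each morphism from a perfect object to $U$ factors through $\pvd(A)$, and even
through $\pvd_e(A)$ if $Ue$ is acyclic. The torsion objects form a triangulated
subcategory of $\cd(A)$.
\item[b)] If $H^*(Ue)$ has finite total dimension, there is a morphism $L\to U$ with
$L\in\pvd(A)$ which induces an isomorphism $Le\iso Ue$.
\end{itemize}
\end{lemma}

\begin{proof} a) The object $U$ is the homotopy colimit of the bounded objects
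$\tau_{\leq n}U$, and each $H^n(U)$ is a filtered colimit of finite-dimensional
modules. So $U$ lies in the localizing subcategory generated by $\pvd(A)$, respectively
$\pvd_e(A)$. These generators are compact, and the factorization follows from
\cite[Lemma~2.3]{Neeman}. Conversely, let $U'$ be in the localizing subcategory
generated by $\pvd(A)$. By the same lemma, each morphism $A\to\Si^nU'$ factors through
$\pvd(A)$. Thus $U'$ is torsion as soon as its homology is left bounded. This gives the
last claim.

b) We use induction on $\dim H^*(Ue)$. If it is $0$, we take $L=0$. Otherwise, let $m$
be minimal with $H^m(U)e\neq0$ and let $V\subseteq H^m(U)$ be a finite-dimensional
submodule containing $H^m(U)e$. By a), the composition
\[
\Si^{-m}V\to\Si^{-m}H^m(U)\to\Si\tau_{<m}U
\]
factors through a morphism $\Si^{-m}V\to L_0$ with $L_0\in\pvd_e(A)$. Let $L_1$ be the
fibre of this morphism. Then $L_1\to\Si^{-m}H^m(U)$ lifts to $\tau_{\leq m}U$, and the
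resulting morphism $L_1\to U$ identifies $L_1e$ with $\tau_{\leq m}Ue$. The induction
hypothesis applies to its cone $U'$ and yields $L_2\to U'$. We take for $L$ the
homotopy pullback $U\times_{U'}L_2$, which is an extension of $L_2$ by $L_1$.
\end{proof}

\begin{lemma} \label{lemma: modification} Let $X\in\per(A)$.
\begin{itemize}
\item[a)] If $\bigoplus_{n>0}H^n(Xe)$ is finite-dimensional, there is a morphism $X'\to X$
with cone in $\pvd(A)$ such that $X'e$ is connective.
\item[b)] Suppose that $Xe$ is connective. Let $U$ be torsion with $H^n(Ue)=0$ for
$n\leq0$. Then for each $g:X\to U$, there is $s:X'\to X$ with cone in $\pvd_e(A)$ and
$gs=0$.
\end{itemize}
\end{lemma}

\begin{proof} The left dg module $X^*=\hocolim DX_i$ is torsion. By
(\ref{eq: complete}), we have $DX^*\cong X$, and each morphism $X\to L$ with
$L\in\pvd(A)$ is the dual of a morphism $DL\to X^*$.

a) Lemma~\ref{lemma: torsion}~b) for $A^{op}$ yields $L'\to\tau_{<0}X^*$ with
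$eL'\iso e\tau_{<0}X^*$. The dual $X\to DL'$ of $L'\to X^*$ identifies $(DL')e$ with
$\tau_{>0}Xe$. We take its fibre for $X'$.

b) The composition $X\to U\to\tau_{>0}U$ factors through some $h:X\to L$ with
$L\in\pvd(A)$, and we may replace $L$ by $\tau_{>0}L$. Then $h$ is the dual of a morphism
$DL\to X^*$ which factors through $\tau_{<0}X^*$. Since $e\tau_{<0}X^*$ is acyclic,
Lemma~\ref{lemma: torsion}~a) shows that this morphism factors through
$\pvd_e(A^{op})$. Hence $h$ factors through $\pvd_e(A)$. So there is $s_1:X''\to X$ with
cone in $\pvd_e(A)$ such that $gs_1$ factors through $\tau_{\leq0}U$. As
$(\tau_{\leq0}U)e$ is acyclic, the same lemma shows that $gs_1$ factors through a
morphism $X''\to L_0$ with $L_0\in\pvd_e(A)$. We take its fibre for $X'$.
\end{proof}

\subsection{Calabi--Yau morphisms and their Higgs categories} \label{ss: setting}
Let $d\geq2$ and let $f:B\to A$ be a morphism of complete dg algebras, not necessarily
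unital. We put $e=f(1)$ and $P=eA$. The restriction $\rho:\cd(A)\to\cd(B)$ takes $X$ to
$Xe$. Its left adjoint is $G=\;?\ten_BeA$ and its right adjoint is
$G'=\RHom_B(Ae,?)$. For $L,L'\in\pvd(A)$, put
\[
\ce(L,L')=\cone\big(\RHom_A(L,L')\to\RHom_B(Le,L'e)\big).
\]
{\em In the rest of the paper, we assume that there are bifunctorial isomorphisms}
\begin{align}
H^0\ce(L,L') &\cong D\Ext^d_A(L',L), && L,L'\in\pvd(A), \label{eq: CY1}\\
\Hom_B(N,N') &\cong D\Ext^d_B(N',N), && N,N'\in\pvd(B). \label{eq: CY2}
\end{align}
These assumptions hold in the following two cases.
\begin{itemize}
\item[(I)] $A$ and $B$ are smooth and connective with finite-dimensional $H^0$, and $f$
has a left relative $(d+1)$-Calabi--Yau structure \cite{BD} inducing a left
$d$-Calabi--Yau structure on $B$. For $d=2$, this is the setting of
\cite[section~2.5]{KL}, up to Morita equivalence.
\item[(II)] $d=2$ and $f:\Pi_2(F)\to\Gamma(Q,F,W)$ is the morphism between the completed
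algebras associated with an arbitrary finite ice quiver with potential. It has a left
$3$-Calabi--Yau structure in the pseudocompact sense by \cite[Theorem~3.3]{WuMut}.
\end{itemize}
Indeed, the algebras are complete by Lemma~\ref{lemma: complete}. The Calabi--Yau
structure identifies the bimodule dual of the perfect bimodule
$\cone(Ae\ten_BeA\to A)$ with $\Si^{-d-1}A$. Taking derived bimodule morphisms from this
cone to $\Hom_k(L,L')$, we find
\[
\Si^{-1}\ce(L,L')\cong\Si^{-d-1}L'\ten_ADL\cong\Si^{-d-1}D\RHom_A(L',L).
\]
This gives (\ref{eq: CY1}), and (\ref{eq: CY2}) is obtained in the same way. In case
(II), one computes with pseudocompact bimodules, which does not change the categories
$\pvd$, cf.~\cite[Appendix]{KY} and \cite[section~2.2]{WuMut}.

The {\em relative cluster category} is $\cc=\per(A)/\pvd_e(A)$. The {\em Higgs category}
is its full subcategory
\[
\ch=\{X\in\cc\mid \Ext^n_\cc(P,X)=0=\Ext^n_\cc(X,P)\text{ for all }n>0\}.
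\]
In case (I), this is the definition used in \cite{KL}. In case (II), it is Keller--Wu's
Higgs category if the unfrozen part is Jacobi-finite \cite[Theorem~1.1]{KW}; in
general, their category is a full subcategory of $\ch$. We write $\ch_{dg}$ for the dg
category with the same objects and the morphism complexes $\tau_{\leq0}\RHom_\cc$. It
is an exact dg category \cite{Chen}, whose conflations are the cofibre sequences of
$\cc$ with terms in $\ch$.

\section{The Higgs category via lattices}

\subsection{The category of lattices} \label{ss: T}
The restriction of a perfect $A$-module need not be perfect over $B$, and we have to
remember its topology. Let $\Dh(B)$ be the pretriangulated dg category of the
pro-objects of $\pvd(B)$ given by towers $M=(M_i)$. Concretely, we identify $M$ with the
left dg module $\hocolim\RHom_B(M_i,?)$ over $\pvd(B)$ and pass to the opposite
category. Thus, we have
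\[
\RHom(M,M')=\holim_j\hocolim_i\RHom_B(M_i,M'_j),
\]
and $\pvd(B)$ is the thick subcategory of the constant towers. We put
\[
|M|=\holim M_i \quad\text{and}\quad \Ch(B)=\Dh(B)/\pvd(B).
\]
The {\em boundary value} of $X\in\per(A)$ is $\partial X=(X_ie)\in\Dh(B)$. By
(\ref{eq: complete}), we have $|\partial X|=Xe$, and $\partial L=Le$ for $L\in\pvd(A)$.
So $\partial$ induces a functor $\cosg(A)\to\Ch(B)$. We define $\ct$ by the cartesian
square
\[
\begin{tikzcd}
\ct \arrow{r}{\partial} \arrow[d,"\pi"'] & \Dh(B) \arrow{d} \\
\cosg(A) \arrow{r}{\partial} & \Ch(B).
\end{tikzcd}
\]
An object of $\ct$ is a triple $Z=(X,M,\phi)$, where $X\in\cosg(A)$, $M\in\Dh(B)$ and
$\phi:\partial X\iso M$ is an isomorphism of $\Ch(B)$. We call $M=\partial Z$ the {\em
lattice} of $Z$. The morphism complexes of $\ct$ are the homotopy pullbacks of those of
the three other corners, and $\ct$ is triangulated.

The kernel of $\pi$ is $\pvd(B)$, embedded by $N\mapsto(0,N,0)$. For such $N$, we have
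\begin{equation} \label{eq: N}
\begin{aligned}
\RHom_\ct(N,Z)&=\RHom(N,\partial Z),\\
\RHom_\ct(Z,N)&=\RHom(\partial Z,N).
\end{aligned}
\end{equation}
We have the canonical functor
\[
\Psi:\per(A)\to\ct,\qquad X\mapsto(X,\partial X,\mathbf 1).
\]
It takes $L\in\pvd(A)$ to $Le\in\pvd(B)$ and its kernel is $\pvd_e(A)$. So it induces a
conservative functor $\cc\to\ct$, still denoted by $\Psi$. The restriction of $\pi\Psi$
to $\ch$ is the functor $\Phi$ of the introduction.

\subsection{The main theorem}
A morphism $g:\Psi P\to Z$ induces a morphism from $eAe=|\partial P|$ to $|\partial Z|$,
which we can evaluate at $e$. This defines a natural morphism of complexes
\[
\eps_Z:\RHom_\ct(\Psi P,Z)\longrightarrow|\partial Z|.
\]
Let $\ct^0\subseteq\ct$ be the full subcategory of the objects $Z$ such that
\begin{itemize}
\item[1)] the complex $|\partial Z|$ is connective and
\item[2)] the map $H^n(\eps_Z)$ is bijective for all $n<d$.
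\end{itemize}
Let $K(Z)$ be the fibre of $\eps_Z$. If 1) holds, then $H^{d-1}|\partial Z|=0$, so that 2)
is equivalent to
\begin{itemize}
\item[2')] $H^nK(Z)=0$ for all $n<d$.
\end{itemize}
Since $K$ is an exact functor, the subcategory $\ct^0$ is closed under extensions.

\begin{theorem} \label{thm: main} Let $f:B\to A$ be as in section~\ref{ss: setting}, for
example the morphism associated with any finite ice quiver with potential.
\begin{itemize}
\item[a)] An object $X$ of $\cc$ lies in $\ch$ if and only if $\Psi X$ lies in $\ct^0$.
\item[b)] For $X,Y\in\ch$, the map
\[
\Ext^n_\cc(X,Y)\longrightarrow\Ext^n_\ct(\Psi X,\Psi Y)
\]
is bijective for all $n<d$ and injective for $n=d$.
\item[c)] The functor $\Psi$ induces an equivalence $\ch\iso\ct^0$.
\end{itemize}
\end{theorem}

Since $\Psi:\cc\to\ct$ is exact and conservative, it preserves and detects cofibre
sequences. Therefore, the equivalence in c) underlies an equivalence of exact dg
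categories. We prove the three parts in sections~\ref{ss: morphisms}, \ref{ss: ff}
and~\ref{ss: es}.

\subsection{Morphism complexes in the category of lattices} \label{ss: morphisms}
Let $X\in\per(A)$ and $Z\in\ct$. Lemma~\ref{lemma: quotient} applies to the tower
$\partial X^i\to\partial X$ in $\Dh(B)$. So the map
\[
\RHom_{\Dh(B)}(\partial X^i,\partial Z)\to\RHom_{\Ch(B)}(\partial X^i,\partial Z)
\]
becomes invertible in the homotopy colimit over $i$. The same holds for its pullback,
which means that we have
\begin{equation} \label{eq: colim}
\colim_i\Ext^n_\ct(\Psi X^i,Z)\iso\Ext^n_{\cosg(A)}(X,\pi Z).
\end{equation}
For $X,Y\in\per(A)$, we put
\[
\ce(X,Y)=\cone\big(\RHom_A(X,Y)\to\RHom_\ct(\Psi X,\Psi Y)\big).
\]
This bifunctor is exact in each variable and extends the one of
section~\ref{ss: setting}.

\begin{proposition} \label{prop: duality} Let $X,Y\in\per(A)$ and $L\in\pvd(A)$.
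\begin{itemize}
\item[a)] We have $\hocolim\ce(X_i,Y)\iso\ce(X,Y)$ and $\ce(L,Y)\iso\holim\ce(L,Y_j)$.
\item[b)] We have $DH^n\ce(X,Y)\cong\Ext^{d-n}_A(Y,X)$ for all $n\in\mathbb Z$.
\end{itemize}
\end{proposition}

\begin{proof} a) By Lemma~\ref{lemma: quotient} and (\ref{eq: colim}), both
$\colim\Ext^n_A(X^i,Y)$ and $\colim\Ext^n_\ct(\Psi X^i,\Psi Y)$ map bijectively to
$\Ext^n_{\cosg(A)}(X,Y)$. Thus $\hocolim\ce(X^i,Y)$ vanishes, which is the first claim.
The second one follows from $Y=\holim Y_j$ and from (\ref{eq: N}), which gives
\[
\RHom_\ct(\Psi L,\Psi Y)=\holim\RHom_B(Le,Y_je).
\]

b) By a), (\ref{eq: CY1}) and (\ref{eq: complete}), we have
\begin{align*}
H^n\ce(X,Y) &=\colim_i\lim\nolimits_jH^n\ce(X_i,Y_j)\\
&\cong\colim_i\lim\nolimits_jD\Ext^{d-n}_A(Y_j,X_i)
=\colim_iD\Ext^{d-n}_A(Y,X_i).
\end{align*}
The spaces $\Ext^{d-n}_A(Y,X_i)$ are finite-dimensional. So the dual of the last term
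is $\lim_i\Ext^{d-n}_A(Y,X_i)=\Ext^{d-n}_A(Y,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}~a)] Let $L\in\pvd_e(A)$. Then
$\RHom_A(P,L)=0$. Since $\Psi L=0$, we have $\ce(L,P)=\Si\RHom_A(L,P)$, and this
vanishes by the proposition. So $P$ is left and right orthogonal to $\pvd_e(A)$, and for
each $Y\in\per(A)$, we have
\[
\RHom_\cc(P,Y)=Ye\quad\text{and}\quad\RHom_\cc(Y,P)=\RHom_A(Y,P).
\]
Condition 1) for $\Psi Y$ therefore says that $\Ext^n_\cc(P,Y)=0$ for $n>0$. The
composition
\[
Ye=\RHom_A(P,Y)\longrightarrow\RHom_\ct(\Psi P,\Psi Y)\xrightarrow{\ \eps\ }|\partial Y|=Ye
\]
is the identity. Hence $K(\Psi Y)\cong\ce(P,Y)$, and the dual of $H^nK(\Psi Y)$ is
$\Ext^{d-n}_\cc(Y,P)$. So condition 2') says that $\Ext^n_\cc(Y,P)=0$ for $n>0$.
\end{proof}

\begin{remark} If $P\neq0$, the range in Theorem~\ref{thm: main}~b) cannot be improved.
Indeed, $\Ext^d_\cc(P,P)$ vanishes, whereas the dual of
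$\Ext^d_\ct(\Psi P,\Psi P)=H^d\ce(P,P)$ is $\Hom_A(P,P)$.
\end{remark}

For $Z\in\ct$, let $RZ=\RHom_\ct(\Psi A,Z)\in\cd(A)$. For perfect $X$, we have the
adjunction isomorphism
\[
\RHom_A(X,RZ)=\RHom_\ct(\Psi X,Z).
\]

\begin{lemma} \label{lemma: cone} Let $X\in\per(A)$ and let $g:\Psi X\to Z$ be a morphism
such that $\pi g$ is invertible. Then the cone $U$ of the adjoint morphism $X\to RZ$ is
torsion.
\end{lemma}

\begin{proof} By Lemma~\ref{lemma: quotient} and (\ref{eq: colim}), the morphism $X\to RZ$
induces bijections in the functors $\colim_i\Ext^n_A(I_i,?)$. So these functors vanish
on $U$, and each morphism $A\to\Si^nU$ factors through some $A/I_i$. Hence $H^n(U)$ is a
union of finite-dimensional submodules. The cone $N$ of $g$ lies in $\pvd(B)$, and we
have exact sequences
\[
H^n\ce(A,X)\to H^n(U)\to\Ext^n(\partial A,N).
\]
For $n\ll0$, the left term vanishes by Proposition~\ref{prop: duality}~b). So does the
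right term, because $\partial A$ is a tower of connective modules.
\end{proof}

\subsection{Full faithfulness of \texorpdfstring{$\Psi$}{Psi}} \label{ss: ff}
We prove part b) of Theorem~\ref{thm: main}. Let $X,Y\in\per(A)$ represent objects of
$\ch$. The space $\Ext^n_\cc(X,Y)$ is the filtered colimit of the $\Ext^n_A(X',Y)$ over
the morphisms $X'\to X$ with cone in $\pvd_e(A)$. The functor $\Psi$ makes these morphisms
invertible. So we have exact sequences
\begin{multline*}
\colim_{X'}H^{n-1}\ce(X',Y)\to\Ext^n_\cc(X,Y)\\
\to\Ext^n_\ct(\Psi X,\Psi Y)\to\colim_{X'}H^n\ce(X',Y),
\end{multline*}
and it suffices to show that the last term vanishes for $n<d$. Let $U$ be the cone of
$Y\to R\Psi Y$. It is torsion by Lemma~\ref{lemma: cone}, and we have
$H^n\ce(X',Y)=\Hom_A(X',\Si^nU)$. By Proposition~\ref{prop: duality}~b), the dual of
$H^m(\Si^nUe)=H^{m+n}\ce(P,Y)$ is $\Ext_A^{d-m-n}(Y,P)$. Since $Y\in\ch$, it vanishes for
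$m\leq0$ and $n<d$. Since $X\in\ch$, the complex $X'e\cong Xe$ is connective. By
Lemma~\ref{lemma: modification}~b), each element of $\Hom_A(X',\Si^nU)$ vanishes in the
colimit. \qed

\subsection{Essential surjectivity of \texorpdfstring{$\Psi$}{Psi}} \label{ss: es}
We prove part c) of Theorem~\ref{thm: main}. By a) and b), it suffices to show that each
$Z\in\ct^0$ is isomorphic to $\Psi Y$ for some $Y\in\per(A)$. Put $M=|\partial Z|$.

{\em First step: approximation by a perfect object.} By (\ref{eq: colim}), the identity
of $\pi Z$ lifts to a morphism $g:\Psi X\to Z$ with perfect $X$ and invertible $\pi g$.
Its cone $N$ lies in $\pvd(B)$, and we have a triangle of complexes
\begin{equation} \label{eq: XMN}
Xe\to M\to N\to\Si Xe.
\end{equation}
As $M$ is connective, the space $\bigoplus_{n>0}H^n(Xe)$ is finite-dimensional. By
Lemma~\ref{lemma: modification}~a), we may change $X$ so that $Xe$ is connective. Then
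$N$ is connective as well.

{\em Second step: lifting $N$ to $\pvd(A)$.} Let $U$ be the cone of the morphism
$X\to RZ$ adjoint to $g$. It is torsion by Lemma~\ref{lemma: cone}. By naturality of
$\eps$, the composition
\[
Xe\to(RZ)e=\RHom_\ct(\Psi P,Z)\xrightarrow{\ \eps_Z\ }M
\]
is the first morphism of (\ref{eq: XMN}). So $\eps_Z$ induces a morphism $Ue\to N$ with
fibre $K(Z)$. By condition 2') and since $d\geq2$, this morphism is bijective in $H^n$
for $n\leq0$. Thus, it induces an isomorphism $(\tau_{\leq0}U)e\iso N$. By
Lemma~\ref{lemma: torsion}~b) applied to $\tau_{\leq0}U$, there is a morphism $L\to U$
with $L\in\pvd(A)$ such that the composition $Le\to Ue\to N$ is invertible.

{\em Third step: correction.} Let $Y$ be the homotopy pullback $RZ\times_UL$. It is an
extension of $L$ by $X$ and hence perfect. Let $h:\Psi Y\to Z$ be adjoint to $Y\to RZ$. Its
composition with $\Psi X\to\Psi Y$ is $g$. So $\pi h$ is invertible and the cone of $h$ lies
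in $\pvd(B)$. We have morphisms of triangles of complexes
\[
\begin{tikzcd}[row sep=small]
Xe \arrow{r} \arrow[equals]{d} & Ye \arrow{r} \arrow{d} & Le \arrow{d}\\
Xe \arrow{r} \arrow[equals]{d} & (RZ)e \arrow{r} \arrow{d} & Ue \arrow{d}\\
Xe \arrow{r} & M \arrow{r} & N.
\end{tikzcd}
\]
The composition of the right column is invertible, and hence so is that of the middle
column, which is $|\partial h|$. Therefore, the cone of $h$ is acyclic and $h$ is
invertible. \qed

\section{Comparison with the cosingularity category}

\subsection{Finite morphisms}
We call $f$ {\em finite} if $\rho$ takes $\per(A)$ to $\per(B)$ and $G$ takes $\pvd(B)$ to
$\pvd(A)$. This holds if $Ae$ and $eA$ are perfect as right, respectively left,
$B$-modules. It also holds if $A$ is proper, since then $\per(A)=\pvd(A)$. If $f$ is
finite, both $G$ and $\rho$ preserve the subcategories $\per$ and $\pvd$. So they induce
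an adjoint pair between $\cosg(B)$ and $\cosg(A)$. Moreover, $G'$ takes $\pvd(B)$ to
$\pvd(A)$. For finite morphisms, pro-objects are not needed:

\begin{lemma} \label{lemma: finite} If $f$ is finite, we have a canonical equivalence
\[
\ct\simeq\cosg(A)\times_{\cosg(B)}\per(B)
\]
under which $\Psi X$ corresponds to $(X,Xe,\mathbf 1)$.
\end{lemma}

\begin{proof} By (\ref{eq: complete}) for $B$, the functor $\per(B)\to\Dh(B)$ taking $M$ to
the tower $(M_i)$ is fully faithful, and this tower corresponds to the left module
$\RHom_B(M,?)$ over $\pvd(B)$. For $X\in\per(A)$ and $N\in\pvd(B)$, we have
\begin{align*}
\hocolim\RHom_B(X_ie,N)&=\hocolim\RHom_A(X_i,G'N)\\
&=\RHom_A(X,G'N)=\RHom_B(Xe,N).
\end{align*}
So $\partial X$ is the image of $Xe$. Since $\per(B)$ is a thick subcategory of $\Dh(B)$
containing $\pvd(B)$, the functor $\cosg(B)\to\Ch(B)$ is fully faithful and the preimage
of its essential image is $\per(B)$.
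\end{proof}

For $M',M\in\per(B)$, let $\RHom^c(M',M)$ be the fibre of the morphism from
$\RHom_B(M',M)$ to $\RHom_{\cosg(B)}(M',M)$. For finite $f$, the lemma yields triangles
\begin{equation} \label{eq: triangle}
\RHom^c(\partial Z',\partial Z)\to\RHom_\ct(Z',Z)\to\RHom_{\cosg(A)}(\pi Z',\pi Z)\to
\end{equation}
By Lemma~\ref{lemma: quotient}, we have $\RHom^c(M',M)=\hocolim\RHom_B(M'_i,M)$. By
(\ref{eq: CY2}), its $n$th homology is
\[
\colim_i\lim\nolimits_j\Ext^n_B(M'_i,M_j)\cong\colim_iD\Ext^{d-n}_B(M,M'_i).
\]
As in Proposition~\ref{prop: duality}, we deduce
\begin{equation} \label{eq: local duality}
DH^n\RHom^c(M',M)\cong\Ext^{d-n}_B(M,M').
\end{equation}

\subsection{The fibre product formula}
We define the {\em monodromy bimodule} of $f$ as the dg $B$-bimodule
\[
C=\cone(B\to eAe).
\]
It is connective. Let $\cw\subseteq\per(B)$ be the full subcategory of the connective
objects $M$ such that $\Ext^n_B(M,C)=0$ for all $n>0$.

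\begin{theorem} \label{thm: fibre product} Suppose that $f$ is finite. Then an object of
$\ct$ lies in $\ct^0$ if and only if its lattice lies in $\cw$. Thus, the functor
$X\mapsto(X,Xe,\mathbf 1)$ is an equivalence of extriangulated categories
\[
\ch\iso\cosg(A)\times_{\cosg(B)}\cw ,
\]
which is bijective on $\Ext^n$ for all $n<d$.
\end{theorem}

\begin{proof} Let $Z=(X,M,\phi)$. Restriction along $B\to eAe$ defines a morphism of
triangles
\[
\begin{tikzcd}[column sep=small]
\RHom^c(eAe,M) \arrow{r} \arrow{d} & \RHom_\ct(\Psi P,Z) \arrow{r} \arrow{d}{\eps_Z} &
\RHom_{\cosg(A)}(P,X) \arrow{d}\\
\RHom^c(B,M) \arrow{r} & \RHom_B(B,M) \arrow{r} & \RHom_{\cosg(B)}(B,Xe).
\end{tikzcd}
\]
We have $P=GB$, and $B\to eAe$ is the unit of the adjunction $(G,\rho)$. Since this
adjunction descends to the cosingularity categories, the right vertical arrow is
invertible. It follows that $K(Z)\cong\RHom^c(C,M)$. By (\ref{eq: local duality}), the dual
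of $H^nK(Z)$ is $\Ext^{d-n}_B(M,C)$. So conditions 1) and 2') say exactly that $M$ lies in
$\cw$. The rest follows from Theorem~\ref{thm: main}.
\end{proof}

\begin{corollary} If $A$ is proper, the restriction $X\mapsto Xe$ is an equivalence
\[
\ch\iso\cw\cap\pvd(B)
\]
which is bijective on $\Ext^n$ for all $n<d$. In particular, the Higgs category only
depends on $B$ and on the dg module $C$.
\end{corollary}

\begin{proof} The morphism $f$ is finite and $\cosg(A)$ vanishes. \end{proof}

\subsection{A trichotomy in the style of Orlov}
Let $\cF\subseteq\per(B)$ be the full subcategory of the connective objects $M$ with
$\Ext^n_B(M,B)=0$ for $n>d-2$. The behaviour of $\Phi:\ch\to\cosg(A)$ is governed by the
relative position of $\cw$ and $\cF$.

\begin{corollary} \label{cor: Orlov} Suppose that $f$ is finite.
\begin{itemize}
\item[a)] If $\cw\subseteq\cF$, then $\Phi$ is fully faithful and induces isomorphisms in
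$\tau_{\leq0}\RHom$. Its essential image consists of the $X$ such that $Xe$ is isomorphic
in $\cosg(B)$ to an object of $\cw$.
\item[b)] Suppose that $H^0(B)$ is finite-dimensional and $H^n(C)=0$ for $n>2-d$. Then
$\Phi$ has a fully faithful right adjoint. The condition on $C$ always holds for $d=2$.
\item[c)] Suppose that $H^0(B)$ is finite-dimensional and $\add(C)=\add(\Si^aB)$ for an
integer $a$. Then $\Phi$ is fully faithful if $a\leq d-2$, it has a fully faithful right
adjoint if $a\geq d-2$, and it is an equivalence if $a=d-2$.
\end{itemize}
\end{corollary}

\begin{proof} Let $Z'$ and $Z$ be objects of $\ct$ with connective $\partial Z'$ and with
$\partial Z\in\cF$. Then $\partial Z'$ is a finite extension of objects of
$\add(\Si^jB)$, $j\geq0$. So $\Ext^p_B(\partial Z,\partial Z')$ vanishes for $p\geq d-1$.
By (\ref{eq: local duality}), the first term of (\ref{eq: triangle}) has no homology in
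degrees $\leq1$. Hence we have
\begin{equation} \label{eq: F}
\Ext^n_\ct(Z',Z)\iso\Ext^n_{\cosg(A)}(\pi Z',\pi Z)\quad\text{for }n\leq0.
\end{equation}
Together with Theorem~\ref{thm: fibre product}, this proves a).

b) By (\ref{eq: CY2}) and (\ref{eq: complete}), we have bifunctorial isomorphisms
$\Hom_B(N,M)\cong D\Ext^d_B(M,N)$ for $N\in\pvd(B)$ and $M\in\per(B)$. The category
$\per(B)$ is $\Hom$-finite by \cite[Prop.~2.5]{KalckYang}. So the theorem of
Amiot--Guo--Keller applies in the form of \cite[Cor.~2.12]{IY2}: each object of
$\cosg(B)$ is isomorphic to an object $M$ of
\[
\add(B)*\add(\Si B)*\cdots*\add(\Si^{d-2}B).
\]
Such an $M$ lies in $\cF$, and it lies in $\cw$ by the hypothesis on $C$. Thus, each
$X\in\cosg(A)$ is of the form $\pi Z$ with $Z\in\ct^0$ and $\partial Z\in\cF$. By
(\ref{eq: F}), the object $Z$ represents the functor $\Hom(\pi?,X)$ on $\ct^0$. So $\Phi$
has a right adjoint with invertible counit.

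c) If $a\leq d-2$, we have $\cw\subseteq\cF$, and if $a\geq d-2$, part b) applies.
\end{proof}

\begin{example}[Triples of flags] \label{ex: triangle}
Let $f$ be the morphism associated in \cite{KL} with a Dynkin quiver of type $\Delta$. It
is of type (I) with $d=2$, and $B$ is the product of three copies of the derived
preprojective algebra, indexed by $j=-1,0,1$. The algebra $A$ is perfect over $B$ on both
sides by \cite[Remark~4.5.4]{KL}, applied to the quiver and to its opposite. Let
$P_{i,j}$ be the indecomposable summand of $B$ at the vertex $i$ of the $j$th copy, and let
$i\mapsto i^*$ be the Nakayama permutation. By \cite[Theorem~3.3.2 and section~8.1]{KL},
the cone of $P_{i,j}\to\rho GP_{i,j}$ is $P_{i,j-1}$ for $j=0,1$, and it is $P_{i^*,1}$ for
$j=-1$. Hence $\add(C)=\add(B)$. By Corollary~\ref{cor: Orlov}, the functor $\Phi$ is an
equivalence inducing isomorphisms in $\tau_{\leq0}\RHom$. This is
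\cite[Theorem~5.4.6]{KL}.
\end{example}

\begin{example} \label{ex: arrows}
Let $Q$ have two vertices, both frozen, no frozen arrows and $m$ parallel unfrozen arrows
$\alpha$. Let $W=0$. Then $B=k[r_1]\times k[r_2]$ with $r_i$ of degree $-1$. The algebra $A$
is the path algebra on the $\alpha$ and on reverse arrows $\alpha^*$ of degree $-1$, with
zero differential. We have $e=1$ and $\ch=\add(A)$.

For $m=1$, we have $A=B\oplus\alpha B\oplus\alpha^*B$. So $f$ is finite and, for a suitable
numbering, we get
\[
C\cong e_1B\oplus\Si e_2B,\qquad\cw=\add(e_1B\oplus e_2B\oplus\Si e_2B).
\]
The two indecomposables of $\ch$ become isomorphic in $\cosg(A)$ via $\alpha$. They are
told apart by their lattices $e_1B\oplus e_2B$ and $e_1B\oplus\Si e_2B$.

For $m\geq2$, each $Ae_i$ is a torsion-free, hence free, graded $k[r_i]$-module of
exponential growth. So it has generators in arbitrarily negative degrees. Therefore
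$\Ext^n_B(Ae,C)$ is non-zero for infinitely many $n>0$, although $A$ lies in $\ch$. Thus,
the finiteness hypothesis cannot be dropped from Theorem~\ref{thm: fibre product}, even if
one admits non-perfect modules in $\cw$.
\end{example}

\section{Calabi--Yau structure and group actions} \label{s: CY}

In this section, we assume that $f$ is of type (I). We use the ideals
$I_i=\tau_{\leq-i}A$.

\subsection{The Calabi--Yau structure}
For a dg functor $S:\cu\to\cv$, let $HC(S)$ be the cone of the induced morphism of cyclic
chain complexes and $\ce_S(X,Y)$ the cone of $\cu(X,Y)\to\cv(SX,SY)$. Following
\cite{BD}, a morphism $\omega:HC(S)\to\Si^{-d}k$ yields a morphism of $\cv$-bimodules
\[
\beta:\cv(Z,Z')\to\Si^{-d}D\cv(Z',Z)
\]
and a morphism of triangles of $\cu$-bimodules
\begin{equation} \label{eq: BD}
\begin{tikzcd}[column sep=small]
\cu(X,Y) \arrow{r} \arrow{d}{\alpha} & \cv(SX,SY) \arrow{r} \arrow{d}{\beta} &
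\ce_S(X,Y) \arrow{d}{\gamma}\\
\Si^{-d}D\ce_S(Y,X) \arrow{r} & \Si^{-d}D\cv(SY,SX) \arrow{r} & \Si^{-d}D\cu(Y,X).
\end{tikzcd}
\end{equation}
These constructions commute with restriction to full subcategories. The left
Calabi--Yau structure on $f$ induces a {\em right Calabi--Yau structure} on
$\rho:\pvd(A)\to\pvd(B)$, that is, a morphism $\omega$ for which $\alpha$, $\beta$ and
$\gamma$ are invertible, cf.~\cite{BD} and \cite[section~10]{KWang}. The use of the
localization sequence in the following proof goes back to the construction of the
Calabi--Yau structure on cluster categories, cf.~\cite{KWang}.

\begin{theorem} \label{thm: CY} The category $\ct$ is $\Hom$-finite and carries a
canonical right $d$-Calabi--Yau structure extending that of $\pvd(B)$.
\end{theorem}

\begin{proof} By (\ref{eq: colim}), each $Z\in\ct$ fits into a triangle
$\Psi X\to Z\to N\to\Si\Psi X$ with $X\in\per(A)$ and $N\in\pvd(B)$. Also by
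(\ref{eq: colim}), Lemma~\ref{lemma: quotient} applies to the tower $\Psi X^i\to\Psi X$ and
the subcategory $\pvd(B)$. It shows that $\pi$ induces an equivalence
$\ct/\pvd(B)\iso\cosg(A)$. So we have a morphism of exact sequences of dg categories
\[
\begin{tikzcd}[row sep=small]
\pvd(A) \arrow{r} \arrow{d}{\rho} & \per(A) \arrow{r} \arrow{d}{\Psi} &
\cosg(A) \arrow[equals]{d}\\
\pvd(B) \arrow{r} & \ct \arrow{r} & \cosg(A).
\end{tikzcd}
\]
By Keller's localization theorem \cite{Keller99}, both rows give triangles of cyclic
complexes. Thus $HC(\rho)\to HC(\Psi)$ is invertible and $\omega$ extends uniquely to
$HC(\Psi)$. We have to show that the associated $\beta$ is an isomorphism between
complexes with finite-dimensional homologies. It suffices to do this when each argument
lies in $\pvd(B)$ or in the image of $\Psi$. If both lie in $\pvd(B)$, it is known. We
will use that if a tower of finite-dimensional spaces $V_i$ has a finite-dimensional
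limit, then $\colim DV_i\to D\lim V_i$ is bijective.

Let $N\in\pvd(B)$ and $Y\in\per(A)$. By (\ref{eq: N}), we have
\begin{align*}
\RHom_\ct(\Psi Y,N)&=\hocolim\RHom_B(Y_je,N),\\
\RHom_\ct(N,\Psi Y)&=\holim\RHom_B(N,Y_je).
\end{align*}
By the choice of the $I_j$, the first system is eventually constant in each homological
degree. By (\ref{eq: CY2}), so is the second. The claim for the pairs $(\Psi Y,N)$ and
$(N,\Psi Y)$ follows by naturality of $\beta$.

Now let $X,Y\in\per(A)$ and consider (\ref{eq: BD}) for $S=\Psi$. The category $\per(A)$ is
$\Hom$-finite. So by Proposition~\ref{prop: duality}~b), all terms have
finite-dimensional homologies. We know that $\alpha$ and $\gamma$ are invertible on
$\pvd(A)$, and we use (\ref{eq: complete}) and Proposition~\ref{prop: duality}~a) to
extend this. If $X\in\pvd(A)$, then $\gamma_{X,Y}$ is the homotopy limit of the
$\gamma_{X,Y_j}$. For general $X$, it is the homotopy colimit of the $\gamma_{X_i,Y}$.
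Similarly, if $Y\in\pvd(A)$, then $\alpha_{X,Y}$ is the homotopy colimit of the
$\alpha_{X_i,Y}$. For general $Y$, it is the homotopy limit of the $\alpha_{X,Y_j}$. So
$\alpha$ and $\gamma$ are invertible, and hence so is $\beta$.
\end{proof}

\subsection{The monodromy}
The {\em monodromy} of $f$ is the functor
\[
\mu=\;?\ten_BC=\cone(\mathbf 1\to\rho G):\cd(B)\to\cd(B).
\]
The following proposition is an instance of the known link between relative
Calabi--Yau structures and spherical functors, cf.~\cite{AL, KPS}, and \cite{ChristII}
for triples of flags. We include a proof because our algebras are not proper.

\begin{proposition} \label{prop: monodromy} If $f$ is finite, then $\mu$ is an
autoequivalence. In particular, $C$ is a silting object of $\per(B)$.
\end{proposition}

\begin{proof} Let $L\in\pvd(A)$ and $N,N'\in\pvd(B)$. By (\ref{eq: BD}), we have a triangle
\[
\RHom_A(L,GN)\to\RHom_B(\rho L,\rho GN)\to\Si^{-d}D\RHom_A(GN,L)\to
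\]
whose last term is $\Si^{-d}D\RHom_B(N,\rho L)$. If we precompose the second arrow with the
map induced by the unit $N\to\rho GN$, we obtain the isomorphism $\beta_{\rho L,N}$. Hence
the canonical map $\RHom_A(L,GN)\to\RHom_B(\rho L,\mu N)$ is invertible. For $L=GN'$, it is
the middle arrow of a morphism of triangles
\[
\begin{tikzcd}[column sep=small, row sep=small]
\RHom(N',N) \arrow{r} \arrow{d}{\mu} & \RHom(N',\rho GN) \arrow{r} \arrow{d} &
\RHom(N',\mu N) \arrow[equals]{d}\\
\RHom(\mu N',\mu N) \arrow{r} & \RHom(\rho GN',\mu N) \arrow{r} & \RHom(N',\mu N).
\end{tikzcd}
\]
So $\mu$ is fully faithful on $\pvd(B)$. Its right adjoint $\mu'=\RHom_B(C,?)$ is the fibre
of $\rho G'\to\mathbf 1$. The same argument in the opposite categories shows that $\mu'$ is
fully faithful on $\pvd(B)$. Both functors preserve $\pvd(B)$. So the cone $V$ of the
unit, or of the counit, of $(\mu,\mu')$ vanishes on $\pvd(B)$. Since $C$ is right perfect,
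the functor $V$ commutes with coproducts and takes $\cd^{\leq0}(B)$ to $\cd^{\leq c}(B)$ for
some $c$. Thus $V(B)\cong V(\tau_{\leq-i}B)$ lies in $\cd^{\leq c-i}(B)$ for all $i$. So
$V(B)$ vanishes, and therefore so does $V$.
\end{proof}

\subsection{The braid group action}
Suppose now that $f$ is finite, that $d=2$ and that $B=\Pi_2(F)$ for a disjoint union $F$
of Dynkin quivers. The braid group $\Br(F)$ acts on $\per(B)$ by the spherical twists at
the simple modules $S_i$. By Mizuno--Yang \cite{MY}, the map $u\mapsto\add(uB)$ is a
bijection from $\Br(F)$ onto the set of silting subcategories of $\per(B)$. So by
Proposition~\ref{prop: monodromy}, we can write $\mu=b\circ\Theta$ for a unique braid $b$
and an autoequivalence $\Theta$ preserving $\add(B)$. The functor $\Theta$ permutes the
$S_i$ by an automorphism $\theta$ of the graph underlying $F$. Hence we have
$\Theta u\cong\theta(u)\Theta$ for $u\in\Br(F)$. Thus, the elements of the subgroup
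\[
\Br(F)^\mu=\{u\in\Br(F)\mid b\,\theta(u)=u\,b\}
\]
commute with $\mu$ up to isomorphism.

By (\ref{eq: N}) and Theorem~\ref{thm: CY}, the $S_i$ are also spherical objects of $\ct$,
with the same extension spaces between them. So the whole group $\Br(F)$ acts on $\ct$ by
spherical twists, cf.~\cite{ST}, and \cite{AL} for the relations at the dg level. By
(\ref{eq: N}), the functor $\partial:\ct\to\per(B)$ commutes with the twists. In the
following theorem, functors are morphisms of the homotopy category of dg categories.

\begin{theorem} \label{thm: braid} For each $u\in\Br(F)^\mu$, there is a unique functor
$\tilde u:\cc\to\cc$ such that $\Psi\circ\tilde u=u\circ\Psi$. The map $u\mapsto\tilde u$ is a
homomorphism from $\Br(F)^\mu$ to the group of autoequivalences of $\cc$.
\end{theorem}

\begin{proof} Put $P'=GuB$. The complex $\RHom_A(P',P')=\RHom_B(uB,\rho GuB)$ is an
extension of $\RHom_B(uB,\mu uB)\cong C$ by $\RHom_B(uB,uB)\cong B$. So it is connective.
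Moreover, $P'$ generates the same thick subcategory as $P$. By silting reduction
\cite[Theorem~3.7]{IY1}, the silting subcategories of $\per(A)$ containing $P$, as well as
those containing $P'$, are in bijection with the silting subcategories of the quotient by
this thick subcategory. Hence $P'$ is a summand of a silting object $T'$ of $\per(A)$.

The functor $G$ induces a morphism $f'$ from the derived endomorphism algebra of $uB$ to
that of $T'$. It is Morita equivalent to $f$. So it is finite and of type (I), and it has
the same categories $\cc$ and $\ct$ and the same functors $\Psi$ and $\mu$. Let
$\ch'\subseteq\cc$ be its Higgs category. The subcategory of $\per(B)$ which plays the role
of $\cw$ for $f'$ consists of the $M$ with
\[
\Ext^n_B(uB,M)=0=\Ext^n_B(M,\mu uB)\quad\text{for }n>0.
\]
Since $\mu uB\cong uC$, it equals $u\cw$. By Theorems~\ref{thm: main} and
\ref{thm: fibre product} for $f'$, we have $\ch'=\Psi^{-1}(u\ct^0)$, and $\Psi$ induces an
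equivalence of exact dg categories from $\ch'_{dg}$ to the connective cover of $u\ct^0$.
So there is a unique functor $u_0:\ch_{dg}\to\cc$ such that $\Psi u_0$ is the restriction of
$u\Psi$, and $u_0$ is exact.

By \cite[Prop.~3.32]{Chen}, cf.~also \cite[section~2.6]{KL}, the inclusion
$\ch_{dg}\to\cc$ identifies $\cc$ with the bounded derived dg category of $\ch_{dg}$. This
means that each exact functor from $\ch_{dg}$ to a pretriangulated dg category extends
uniquely to $\cc$. So $u_0$ has a unique extension $\tilde u$. The functors $\Psi\tilde u$ and
$u\Psi$ agree on $\ch_{dg}$ and hence on $\cc$. Any functor with this property restricts to
$u_0$ and therefore equals $\tilde u$. The uniqueness implies that
$\widetilde{uv}=\tilde u\tilde v$ and that $\tilde 1$ is the identity.
\end{proof}

\begin{example} In the situation of Example~\ref{ex: triangle}, we have $b=1$. The
automorphism $\theta$ permutes the three copies of $\Delta$ cyclically and its cube is
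$i\mapsto i^*$. So $\Br(F)^\mu$ is isomorphic to the subgroup $B^*_\Delta$ of the braid group
of $\Delta$ fixed by this involution. The action is faithful in this case. Indeed, if
$\tilde u$ is the identity, then $u$ fixes $\partial\Psi P=eAe$ up to isomorphism. Since
$\add(eAe)=\add(B)$, Mizuno--Yang's theorem gives $u=1$. We do not compare this action
with the one of \cite{KL}, nor with Goncharov--Shen's quasi-cluster automorphisms.
\end{example}

\end{document}
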